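\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}

\begin{document}

\title{Message and state cooperation over an arbitrary conference: capacity region, strong converse, and a limit at three encoders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a multiple access channel whose encoders each know part of the channel state and confer before transmitting, while the decoder knows the whole state. For two encoders with arbitrarily correlated states, we find the capacity region for every order and number of conference turns. We prove an exponential strong converse that remains valid when the number of turns grows with the blocklength. The same theorem holds for any number of encoders that hear one another, provided that their states are independent given a common part. For two turns, the result corrects the region of Permuter, Shamai and Somekh-Baruch: two inequalities must be added, and without them the capacity can be overstated by an arbitrarily large factor. Finally, private links among three encoders admit no computable formula. With one one-way link and a third encoder that does not confer, no algorithm approximates the sum capacity to within any constant.
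\end{abstract}

\section{Introduction}

When each transmitter of a multiple access channel (MAC) sees a part of the channel state, a rate-limited conference can be spent in two ways. It can carry message bits, which lets the transmitters act as one. It can also carry a description of the state, which lets them fit their inputs to the channel. This paper determines how the two uses are best combined when the decoder knows the state. The answer depends on who speaks first.

Willems \cite{Willems} solved the problem without states, and found that one exchange of message bits is as good as any longer conference. Permuter, Shamai and Somekh-Baruch \cite{PSS} added states. Their main result, \cite[Theorem 4]{PSS}, is a single-letter expression, with a weak converse, for a conference in which Encoder 1 speaks once and Encoder 2 answers once. (Our statements about \cite{PSS} refer to its arXiv version; we have not compared the journal version.)

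We obtain the capacity region for every conference schedule, and for conferences of unlimited length, with an exponential strong converse in each case. The theorem covers two encoders with any state distribution. It also covers any number of encoders with a broadcast conference and conditionally independent states. It shows that \cite[Theorem 4]{PSS} does not hold as stated. A state description sent before Encoder 2 has spoken cannot depend on the message of Encoder 2, and this imposes two further rate constraints.

It is natural to ask for a formula that covers any number of encoders, any links and any state distribution. We prove that no computable one exists. Adding a silent third encoder to the one-way setting of \cite{PSS} already makes the sum capacity uncomputable. This negative result concerns private links. We do not treat broadcast conferences among three or more encoders with general dependent states.

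The work draws on several lines of research. Interactive descriptions of correlated sources were characterized by Kaspi \cite{Kaspi}, and their unlimited-round limit was studied by Ma and Ishwar \cite{MI}. Three conferencing encoders without states were considered for Gaussian channels, with broadcast links in \cite{WK} and on a ring in \cite{Ring}. A state description that is oblivious of the message was analyzed in \cite{RSS}. That a helper can gain by knowing the message was shown, in other models, in \cite{LW,LWY}; the same effect underlies our counterexample.

Our achievability proof selects codewords by exponential races, as in \cite{LA} (see also \cite{BR}). The converse combines the change of measure of \cite{TW}, the wringing idea of \cite{Dueck,Ahlswede}, and randomly overlapping conditioning sets of the kind used in \cite{BRWY}. The negative result rests on the subgroup tests of \cite{BCLV,BCV}. Letting the time indices of a code serve as the points of a permutation action is an idea that appears in \cite{Qcap}. Other recent uncomputability results for channels are given and listed in \cite{Gnet}.

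Section \ref{s_main} states and proves the capacity theorem. Section \ref{s_three} treats three encoders with a private link. Section \ref{s_example} compares our region with that of \cite{PSS} on examples. Two auxiliary lemmas are proved in the appendix.

\section{Cooperation with an arbitrary schedule}\label{s_main}

There are $K\ge2$ encoders. All alphabets are finite and logarithms are binary. The state $S=(S_1,\dots,S_K)$ is i.i.d.\ with law $P(s)$. The channel is memoryless with law $P(y|x,s)$, where $x=(x_1,\dots,x_K)\in\cX$. The messages $M_k$ are uniform on $\{1,\dots,\lceil2^{nR_k}\rceil\}$ and independent of each other and of the state. Encoder $k$ knows $W_k=(M_k,S_k^n)$, and the decoder knows $S^n$. The subscript $-k$ denotes all encoders other than $k$. Throughout this section, one of the following holds:
\begin{itemize}
\item[(H1)] $K=2$.
\item[(H2)] There is a variable $S_0$, which is a function of each single $S_k$, given which $S_1,\dots,S_K$ are independent.
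\end{itemize}
A \emph{schedule} is a list $\kappa=(k_1,\dots,k_r)$, $r\ge1$, of speakers. An encoder on the list has a budget $C_k>0$. Any other encoder is silent and has $C_k=0$.

\begin{definition}
A \emph{code} with schedule $\kappa$ consists of conference, encoding and decoding functions
\[
T_j=f_j(W_{k_j},T^{j-1})\in\mathcal T_j,\qquad X_k^n=\varphi_k(W_k,T),\qquad \hat M=g(Y^n,S^n),
\]
where $T=(T_1,\dots,T_r)$. The alphabet $\mathcal T_j$ may depend on $T^{j-1}$. Along every transcript,
$\sum_{j:k_j=k}\log|\mathcal T_j|\le nC_k$ for all $k$.
\end{definition}

Let $P_c=\Pr\{\hat M=M\}$. The capacity region is the closure of the set of rate vectors for which $P_c\to1$ is possible. In a \emph{free conference} the budgets are fixed, but the schedule may be chosen anew for each $n$. This includes simultaneous exchanges and adaptive speaking orders.

Let $U=(U_1,\dots,U_r)$, and consider joint distributions of the form
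\begin{equation}\label{e_form}
P(s)\prod_{j=1}^rP(u_j|s_{k_j},u^{j-1})\prod_{k=1}^KP(x_k|s_k,u)\;P(y|x,s).
\end{equation}
Put
\[
J_k=I(U;S_k|S_{-k}),\qquad B_k=(R_k+J_k-C_k)^+,\qquad \cA_j=\{k_1,\dots,k_{j-1}\}.
\]
Let $\cR_\kappa$ be the set of nonnegative rate vectors that satisfy, for some distribution (\ref{e_form}),
\begin{align}
J_k&\le C_k, && 1\le k\le K,\label{e_c1}\\
\sum_{k\in\cA}B_k&\le I(X_\cA;Y|X_{\cA^c},S,U), && \cA\subseteq\{1,\dots,K\},\label{e_c2}\\
\sum_{k\in\cA_j}B_k+\sum_{k\notin\cA_j}R_k&\le I(X;Y|S,U^{j-1}), && 1\le j\le r.\label{e_c3}
\end{align}

\begin{theorem}\label{t_main}
Assume (H1) or (H2).
\begin{enumerate}
\item The capacity region with schedule $\kappa$ is $\cR_\kappa$.
\item The capacity region with a free conference is the closure of $\bigcup_\kappa\cR_\kappa$. This union is unchanged if (\ref{e_c3}) is imposed only for $j=1$, where it reads $\sum_kR_k\le I(X;Y|S)$.
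\item In both cases, for every rate vector outside the capacity region there is $\gamma>0$ such that every code of sufficiently large blocklength has $P_c\le2^{-\gamma n}$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{l_card}
In $\cR_\kappa$ it suffices to take $|\mathcal U_j|\le|\mathcal S||\cX|+2^K+K+r$. In particular, $\cR_\kappa$ is compact.
\end{lemma}

The quantity $J_k$ is the part of the budget that Encoder $k$ spends on the state. The remainder is used to publish message bits, and $B_k$ is the rate that stays private. Inequality (\ref{e_c3}) says that the first $j-1$ codewords are useless for decoding anything that was not public when they were chosen. Three special cases illustrate this.

\emph{Case 1: No state.} Here $J_k=0$, and all of $U$ can be generated in the last turn. Only $j=1$ matters in (\ref{e_c3}), and for $K=2$ we recover the region of \cite{Willems}.

\emph{Case 2: One-way cooperation.} For $K=2$, $\kappa=(1)$ and constant $S_2$, we recover \cite[Theorem 1]{PSS}, now with a strong converse.

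\emph{Case 3: Two-way cooperation.} Let $K=2$ and $\kappa=(1,2)$, and write $(U,V)$ for $(U_1,U_2)$. Then $J_1=I(U;S_1|S_2)$ and $J_2=I(V;S_2|S_1,U)$. The region is given by $J_1\le C_1$, $J_2\le C_2$,
\begin{equation}\label{e_old}
\begin{aligned}
R_1&\le I(X_1;Y|X_2,S,U,V)+C_1-J_1,\\
R_2&\le I(X_2;Y|X_1,S,U,V)+C_2-J_2,\\
R_1+R_2&\le\min\{I(X_1,X_2;Y|S,U,V)+C_1+C_2-J_1-J_2,\ I(X_1,X_2;Y|S)\},
\end{aligned}
\end{equation}
and
\begin{equation}\label{e_new}
\begin{aligned}
R_2&\le I(X_1,X_2;Y|S,U),\\
R_1+R_2&\le I(X_1,X_2;Y|S,U)+C_1-J_1.
\end{aligned}
\end{equation}
Apart from a misprint, \cite[Theorem 4]{PSS} is this region without (\ref{e_new}).

Both parts of the proof use the following observation. Let $U_1$ declare, with probability $\lambda$ and independently of $S$, that all auxiliary variables and inputs are constant. This multiplies each $J_k$ by $1-\lambda$, and each right-hand side of (\ref{e_c2})--(\ref{e_c3}) by at least $1-\lambda$. Hence:
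\begin{quote}
$(*)$ If $R$ satisfies (\ref{e_c1})--(\ref{e_c3}) up to an additive $\eta\le\lambda\min\{C_k:C_k>0\}$, then the rates $(1-\lambda)(R_k-\eta)^+$ satisfy them exactly.
\end{quote}
A silent encoder causes no difficulty here, since $J_k=0$ for it under (\ref{e_form}).

\medskip
\emph{Proof of Theorem \ref{t_main}:} \textbf{Achievability part.}
By the time sharing above and an arbitrarily small reduction of the rates, we may write $R_k=a_k+b_k$ with two properties. First, $a_k+J_k<C_k$ for speakers and $a_k=0$ for silent encoders. Second, (\ref{e_c2})--(\ref{e_c3}) hold with $b_k$ in place of $B_k$, strictly whenever the left side is positive.

For $l\ne k_j$, put $I_j=I(U_j;S_{k_j}|U^{j-1},S_l)$. Under (H2), the states remain independent given $(S_0,U^{j-1})$, so $I_j$ equals $I(U_j;S_{k_j}|U^{j-1},S_{-k_j})$ for every such $l$. Under either hypothesis, the chain rule gives $\sum_{j:k_j=k}I_j=J_k$.

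\emph{Code construction:} Split $M_k$ into a public part of rate $a_k$ and a private part of rate $b_k$. Encoder $k$ announces its public part in its first turn. Let $\mu_j$ denote the public parts announced in turns $1,\dots,j$. For each $j$ and each value of $\mu_j$, draw independent unit exponential variables $e(\bu)$, $\bu\in\mathcal U_j^n$, and a random binning of $\mathcal U_j^n$ at rate $I_j+\epsilon$. For each $k$ and each value of $\mu_r$, of the private part of $M_k$, and of $(s_k^n,\bu_1,\dots,\bu_r)$, draw an independent codeword from $\prod_iP(x_{k,i}|s_{k,i},u_i)$.

\emph{Encoder:} In turn $j$, let $p$ and $q_l$ be the product laws of $U_j^n$ given the earlier sequences and, respectively, $s_{k_j}^n$ and $s_l^n$. The speaker selects the $\bu$ that minimizes $e(\bu)/p(\bu)$ and announces its bin. Listener $l$ selects the minimizer of $e(\bu)/q_l(\bu)$ within that bin. After the last turn, each encoder sends its codeword. The budgets are met for small $\epsilon$.

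\emph{Decoder:} For every message tuple, the decoder computes from $S^n$ the sequences that the encoders would use if every bin were resolved correctly. It looks for the unique tuple whose sequences are jointly typical with $(S^n,Y^n)$.

\emph{Error analysis:} The speaker's choice $\bu$ has law $p$, and $z=e(\bu)/p(\bu)$ is unit exponential and independent of $\bu$. Given both, every other $e(\bv)$ is $zp(\bv)$ plus a unit exponential. Thus $\bv$ precedes $\bu$ for listener $l$ with probability at most $zq_l(\bv)p(\bu)/q_l(\bu)$. Summing over $\bv$ and averaging over $z$ and the bins, the listener errs with probability at most
\[
\mathbb E\min\{1,\,2^{-n(I_j+\epsilon)}p(\bu)/q_l(\bu)\}.
\]
This tends to zero by the law of large numbers. We may therefore analyze the ideal system in which no listener errs. In it, the true sequences are i.i.d.\ with law (\ref{e_form}), so they are typical with high probability. There are two kinds of wrong tuples.
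\begin{itemize}
\item The public parts are correct, and the private parts are wrong exactly on $\cA$. The codewords $X_\cA^n$ are then fresh samples given $(S^n,U^n)$. By the joint typicality lemma \cite{EGK} and (\ref{e_c2}), the total probability of these errors vanishes.
\item The first wrong public part is announced in turn $j$. The first $j-1$ sequences are then the true ones, and everything later is a fresh sample given them and $S^n$. Such a tuple is typical with probability at most $2^{-n(I(X;Y|S,U^{j-1})-\delta(\epsilon))}$, where $\delta(\epsilon)\to0$. The number of such tuples has rate at most $\sum_{k\in\cA_j}b_k+\sum_{k\notin\cA_j}R_k$, so (\ref{e_c3}) applies.
\end{itemize}
Hence some realization of the code has $P_c\to1$.

To prove the second assertion of part 2, begin the schedule with one turn for every speaker, with constant auxiliary variables. For these turns, (\ref{e_c3}) follows from the case $j=1$. For later turns, it follows from (\ref{e_c2}) with $\cA=\{1,\dots,K\}$, because $I(X;Y|S,U)\le I(X;Y|S,U^{j-1})$.

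\medskip
\textbf{Converse part.}
Suppose that, along some sequence of blocklengths, there are codes with $P_c=2^{-\Delta}$ and $\Delta=o(n)$. Their schedules may vary with $n$. We construct distributions (\ref{e_form}), with the same schedules, that satisfy (\ref{e_c1})--(\ref{e_c3}) up to an $o(1)$ term that does not depend on $r$. By $(*)$ and Lemma \ref{l_card}, this proves the converses and part 3.

\emph{Step 1: Change of measure.} Condition on correct decoding. Until further notice, all information quantities refer to this new law. Its divergence from the original law is $\Delta$. Put
\[
\delta=(\Delta+1)/n,\qquad N=\lceil n\delta^{1/4}\rceil,\qquad N_0=\lceil n\delta^{1/2}\rceil.
\]
Then $N_0=o(N)$, $N=o(n)$ and $n\Delta=o(NN_0)$. Random choices of times made below are independent of the code variables.

Call a fixed collection $G$ of state symbols \emph{separating} if, at every time $i$, it contains $S_{1,i}$ or $S_{2,i}$ under (H1), or determines $S_{0,i}$ under (H2). Under the original law, the $W_k$ are independent given such a $G$. Therefore $I(W_k;W_{-k}|G)\le\Delta$.

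Now let variables be announced one at a time, each a function of the earlier announcements and of either $W_k$ or $W_{-k}$. An announcement of the second kind cannot increase the conditional mutual information between $W_k$ and $W_{-k}$. An announcement $F$ of the first kind lowers it by exactly $I(F;W_{-k}|G,\text{earlier announcements})$. Apply this to $T_1,\dots,T_r$, followed by the inputs at $N_0$ independent uniform times. Let $Z$ list the first $\ell$ of these times and the inputs $X_i$ at them, where $\ell$ is uniform on $\{0,\dots,N_0-1\}$. For every separating $G$ we obtain
\begin{align}
\sum_{j:k_j=k}I(T_j;W_{-k}|G,T^{j-1})&\le\Delta,\label{e_pot1}\\
\frac1n\sum_{i=1}^nI(X_{k,i};W_{-k}|G,T,Z)&\le\frac{\Delta}{N_0}.\label{e_pot2}
\end{align}
Given its list of times, $Z$ has entropy at most $N_0\log|\cX|$.

\emph{Step 2: The single-letter variables.} Draw independently $n_1,\dots,n_K$ uniform on $\{0,\dots,N-1\}$ and $n_0$ uniform on $\{0,\dots,n-KN\}$. Assign the $n$ times uniformly at random to the following roles:
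\begin{itemize}
\item one time $Q$, at which nothing is revealed;
\item for each $k$, $n_k$ times at which only $S_k$ is revealed;
\item $KN-1-\sum_{k\ge1}n_k$ times at which $S$ is revealed;
\item $n_0$ early times and $n-KN-n_0$ late times.
\end{itemize}
Under (H1), early times reveal $S_1$ and late times reveal $S_2$. Under (H2), early times reveal $S$ and late times reveal $S_0$. Let $\Theta$ consist of the assignment and the revealed symbols. Define $(S,X,Y)=(S_Q,X_Q,Y_Q)$ and $U_j=T_j$, except that $\Theta$ is appended to $U_1$ and $Z$ is appended to $U_r$.

For any fixed $k$, the same assignment can be generated in a second way. Start with $N$ randomly ordered times $i_1,\dots,i_N$ at which only $S_k$ is revealed. Fill the other roles as above, with $(K-1)N-\sum_{l\ne k,\,l\ge1}n_l$ fully revealed times, and call the resulting separating collection $G$. Then pick $\nu$ uniform on $\{1,\dots,N\}$, reveal $S$ at $i_1,\dots,i_{\nu-1}$, and set $Q=i_\nu$. The state symbols in $(\Theta,S_{k,Q})$ are those in $(G,S_{i_1},\dots,S_{i_{\nu-1}})$. The chain rule over $\nu$ therefore gives, for any $F,F'$ built from $T$ and $Z$,
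\begin{equation}\label{e_chain}
I(F;S_{-k}|F',\Theta,S_k)\le\frac1N\,I(F;W_{-k}|F',G),
\end{equation}
where the right side is averaged over the choice of $G$.

\emph{Step 3: The Markov structure.} We have the following six estimates.
\begin{enumerate}
\item The divergence of the law of $S$ from $P(s)$ is at most $\Delta/n$, by convexity.
\item $I(\Theta;S_{-k}|S_k)\le\Delta/N$. Indeed, the left side is at most the conditional divergence of $S_{-k}$, given $(\Theta,S_k)$, from $P(s_{-k}|s_k)$. Apply the chain rule for divergence over $\nu$.
\item $\sum_jI(T_j;S_{-k_j}|\Theta,S_{k_j},T^{j-1})\le K\Delta/N$, by (\ref{e_pot1}) and (\ref{e_chain}).
\item $I(Z;S_{-k}|\Theta,S_k,T)\le(N_0/N)\log|\cX|$, by (\ref{e_chain}).
\item $I(X_k;X_{-k},S_{-k}|S_k,U)=o(1)$. The symbols in $(\Theta,S_{k,Q})$ form a separating collection, and $Q$ is uniform among $n_k+1$ times that play the same role in it. By (\ref{e_pot2}), the quantity is at most $\mathbb E\min\{\log|\cX|,\,n\Delta/(N_0(n_k+1))\}$, which tends to zero.
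\item The conditional divergence of $Y$, given $(X,S,U)$, from $P(y|x,s)$ is at most $\Delta/n$. This follows from the chain rule and convexity, since $(X,S,U)$ is a function of $(M,S^n)$ and the random times.
\end{enumerate}
Let $P^*$ be the distribution (\ref{e_form}) built from the true $P(s)$ and $P(y|x,s)$ and from the present conditional laws of $U_j$ given $(S_{k_j},U^{j-1})$ and of $X_k$ given $(S_k,U)$. The divergence of the law of $(S,U,X,Y)$ from $P^*$ is the sum of the terms in items 1 and 6 and of
\[
\sum_jI(U_j;S_{-k_j}|S_{k_j},U^{j-1})+\sum_kI(X_k;X_1,\dots,X_{k-1},S_{-k}|S_k,U).
\]
It is therefore $o(1)$, and by Pinsker's inequality so is the total variation distance.

The conditional entropy of a variable with a fixed finite alphabet is uniformly continuous in total variation, whatever the alphabet of the conditioning variable \cite{AF}. Thus the entropies of parts of $(S,X,Y)$, conditioned on other parts and on any $U^j$, agree under the two laws up to a uniform $o(1)$. From now on, $J_k$ and $B_k$ are computed under $P^*$.

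\emph{Step 4: The rate bounds.} Let $b_k=\frac1nH(M_k|S^n,T,M_{-k})$. Consider the set of times at which $\Theta$ reveals $S_k$. Its size is within $o(1)$ of uniform on $\{0,\dots,n-1\}$ in total variation. Given the size, the set and $Q$ are uniformly distributed. All other symbols in $\Theta$ are functions of $S_{-k}^n$. The chain rule in a random order now gives
\[
H(S_k|S_{-k},U)\ge\tfrac1nH(S_k^n|S_{-k}^n,T,Z)-o(1)\ge\tfrac1nH(S_k^n|S_{-k}^n,T)-o(1).
\]
A conditional entropy is the cross entropy with the original law minus a divergence of at most $\Delta$. Hence
\begin{align}
H(W_k|W_{-k})&\ge nR_k+nH(S_k|S_{-k})-\Delta,\notag\\
H(Y^n|M,S^n)&\ge nH(Y|X,S)-\Delta.\label{e_cross}
\end{align}
It follows that
\[
nC_k\ge H(T|W_{-k})=H(W_k|W_{-k})-H(W_k|W_{-k},T)\ge n\bigl(R_k+J_k-b_k-o(1)\bigr).
\]
Since $0\le b_k\le R_k+o(1)$, this gives $J_k\le C_k+o(1)$ and $B_k\le b_k+o(1)$.

Under the new law, $M$ is a function of $(Y^n,S^n)$. Let $F$ be a function of $(M,S^n)$ and the random times that includes $S^n$. By (\ref{e_cross}),
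\begin{equation}\label{e_F}
H(M|F)=I(M;Y^n|F)\le\sum_iH(Y_i|F)-nH(Y|X,S)+\Delta.
\end{equation}
First take $F=(S^n,T,Z,M_{\cA^c})$. The left side is at least $n\sum_{k\in\cA}b_k-o(n)$, and the sum on the right is at most $nH(Y|X_{\cA^c},S,U)$. This gives (\ref{e_c2}) up to $o(1)$.

Next take $F=(S^n,T^{j-1})$, which is a function of $(S^n,M_{\cA_j})$. Then
\[
H(M|F)\ge H(M_{\cA_j^c}|S^n,M_{\cA_j})+H(M_{\cA_j}|F,M_{\cA_j^c})\ge n\sum_{k\notin\cA_j}R_k-\Delta+n\sum_{k\in\cA_j}b_k.
\]
The sum on the right of (\ref{e_F}) is at most $nH(Y|S,U^{j-1})$. This gives (\ref{e_c3}) up to $o(1)$ and completes the proof. \hfill$\blacksquare$

\medskip
\emph{Proof of Lemma \ref{l_card}:} Treat $j=1,\dots,r$ in this order. For each $u^{j-1}$, reweight the values of $U_j$ while keeping all conditional laws given $U^j$. By Carath\'eodory's theorem, the stated number of values suffices to preserve, given $u^{j-1}$, the law of $(S,X)$, the $K$ terms $H(S_k|S_{-k},U)$, the terms in (\ref{e_c2}), and the terms in (\ref{e_c3}) with index greater than $j$. The other terms in (\ref{e_c3}) depend only on the law of $(S,X,U^{j-1})$, which is unchanged. The reweighting multiplies $P(u_j|s_{k_j},u^{j-1})$ by a function of $u^j$. The product is again a conditional law, because the law of $S$ given $u^{j-1}$ is preserved. So the form (\ref{e_form}) is retained. \hfill$\blacksquare$

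\section{Three encoders with a private link}\label{s_three}

We return to the one-way setting of Case 2. Encoder 1 sends one message of rate $C$ to Encoder 2, which has no state information. We add an Encoder 3, which knows $(M_3,S_3^n)$ and neither sends nor hears anything in the conference. The decoder still knows all states.

\begin{theorem}\label{t_three}
For no constant $c$ is there an algorithm that, given the alphabets, rational state and channel probabilities, and a rational $C$, computes the sum capacity of this channel to within $c$ bits.
\end{theorem}

We use one external result. Let $\cG$ be a ball of radius at least one in a finitely generated free group, and let $\cF$ be a nonempty family of subsets of $\cG$. In an action of the group on a finite set, call a point $v$ \emph{good} if $\{g\in\cG:gv=v\}\in\cF$. Let $\omega$ be the supremum, over all finite actions, of the fraction of good points. By \cite{BCLV,BCV}:
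\begin{quote}
There is an algorithm that maps each Turing machine to a pair $(\cG,\cF)$ such that $\omega=1$ if and only if the machine halts.
\end{quote}
Those papers produce a subgroup test whose sofic value is $1$ exactly when the machine halts. To obtain the form above, let $\cG$ contain all words of the test, and let $\cF$ consist of the subsets that pass all of its challenges.

We also need two lemmas, proved in the appendix. The first is a known qualitative form of the Friedgut--Kalai--Naor theorem \cite{FKN}. The second is used together with the acyclic-subgraph bound of index coding \cite{BBJK}.

\begin{lemma}\label{l_fkn}
Let $\phi$ be a $\pm1$-valued function of independent variables. Suppose that $\|\phi-\sum_j\phi_j\|_2\le\eta$, where $\phi_j$ has mean zero and depends only on the $j$th variable. Then $\min_j\|\phi-\phi_j\|_2\to0$ as $\eta\to0$, uniformly in the number and the alphabets of the variables.
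\end{lemma}

\begin{lemma}\label{l_graph}
Consider a loopless directed graph on $N$ vertices with out-degrees at most $d$. Call a set of $d+1$ vertices a \emph{clique} if each of them points to all the others. If $N'$ vertices lie in no clique, then there is an acyclic induced subgraph with at least $\frac{N-N'}{d+1}+\frac{2N'}{2d+1}$ vertices.
\end{lemma}

\emph{Proof of Theorem \ref{t_three}:} \textbf{Reduction to coordination.}
A \emph{scheme} consists of a message $T(S_1^n)$ with at most $2^{nC}$ values, and of actions $X_2^n(T)$ and $X_3^n(S_3^n)$. Let $\Gamma$ be the closure of the set of time-averaged laws of $(S_1,S_3,X_2,X_3)$ over all schemes. It is compact, and it is convex by concatenation. For a rational function $w(s_1,s_3,x_2,x_3)$ with values in $[0,1]$, let $v(w)=\max_\Gamma\mathbb Ew$.

Consider the MAC in which Encoder 1 inputs $\beta$ bits, which are delivered with probability $w$ and erased otherwise. Repeating a fixed scheme gives Encoder 1 an erasure channel, so the sum capacity is at least $\beta v(w)$. Conversely, any code acts as a scheme for each fixed message triple, so $H(Y^n)\le n(1+\beta v(w))$. The sum capacity therefore lies in $[\beta v(w),\beta v(w)+1]$.

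An algorithm as in the theorem would thus compute $v(w)$ to any precision. By searching for a separating $w$, it could confirm that $\Gamma$ is disjoint from a given rational polytope $\Lambda$ whenever this is so. We construct a pair $(\Gamma,\Lambda)$ for all integers $q>8$ and $L\ge2$, such that
\begin{equation}\label{e_equiv}
\omega=1\iff\Gamma\cap\Lambda\ne\emptyset\text{ for all }q,L.
\end{equation}
The non-halting machines could then be enumerated, which is impossible.

\medskip
\textbf{Construction.} Put $\theta=1/q$ and $\epsilon=L^{-2}$. A \emph{slot} is an element $s$ of $\cG\times\{+,-\}$, and a \emph{color} is an element of $\mathbb Z_3$. A \emph{test} lets each color select some slots. There are two kinds.
\begin{itemize}
\item A \emph{pair test} for each $g\in\cG$ and $a\in\mathbb Z_3$. Color $a$ selects $(g,+)$, color $a+1$ selects $(g,-)$, and color $a+2$ is inactive.
\item A \emph{triple test} for each $g_0,g_1,g_2\in\cG$ with $g_2g_1g_0=1$. Each color $a$ selects $(g_a,+)$ and $(g_{a-1},-)$.
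\end{itemize}
Number the tests $\tau=1,\dots,m$, and set $C=L|\cG|+m/3$.

The state $S_1$ consists of independent uniform bits, arranged in \emph{tracks} $0,\dots,m$. Track $0$, denoted $x$, holds an $L$-bit word $x_s$ for each slot. Track $\tau\ge1$ is a single bit $y_\tau$. An independent \emph{level} $\xi\in\{0,\dots,m+1\}$ satisfies $\Pr\{\xi>\tau\}=\epsilon\theta^\tau$ for $0\le\tau\le m$. The state $S_3$ consists of $\xi$ and of $S_1$ with the tracks $\tau<\xi$ erased.

The action $X_2$ consists of a word $V$, in the format of $S_1$, and a label $(c,\Phi)\in\mathbb Z_3\times\cF$. Write $A=S_1\oplus V$, with components $A_s$ and $A_\tau$. The action $X_3$ consists of a guess $\hat A$, a flag $E_s\in\{0,1\}$ for each slot, and a label. Activity and selected slots refer to the color $c$. The polytope $\Lambda$ consists of the laws with the given state marginal that satisfy the following, conditionally on $\xi=m+1$.
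\begin{itemize}
\item[(R1)] The two labels agree, and $c$ is uniform.
\item[(R2)] $\Pr\{E_s=1\}\le\epsilon$, and $\hat A_s=A_s$ whenever $E_s=0$.
\item[(R3)] $\Pr\{\tau\text{ is active},\ \hat A_\tau\ne A_\tau\}\le2\epsilon\theta^\tau$. Also, $\hat A_\tau=A_\tau$ whenever $\tau$ is active and the flags of its selected slots are $0$.
\item[(R4)] $E_{g,+}=E_{1,+}$ whenever $g\in\Phi$, and $\Pr\{g\notin\Phi,\ E_{g,+}=E_{1,+}=1\}\le\epsilon^2$.
\end{itemize}

\textbf{Achievability part.} Given an action on a finite set $\Omega$, let the times be the pairs $(v,a)\in\Omega\times\mathbb Z_3$. Time $(v,a)$ has color $a$. Its set $\Phi$ consists of the words in $\cG$ that fix $v$ if $v$ is good, and is arbitrary otherwise. Define the pointers
\[
\pi_{g,+}(v,a)=(gv,a+1),\qquad\pi_{g,-}(v,a)=(g^{-1}v,a-1).
\]
Let $\bar s$ be the slot $s$ with the opposite sign, and put $V_{s,i}=x_{s,i}\oplus x_{\bar s,\pi_s(i)}$. Each of these words is used twice, so together they cost rate $L|\cG|$. In each test, the selected pointers partition the active times into pairs or into triples. Let $V_{\tau,i}$ be the parity of $y_\tau$ over the part that contains $i$, and $0$ at inactive times. This costs rate $1/3$ per test.

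Encoder 3 sets $E_{s,i}=1\{\xi_{\pi_s(i)}>0\}$. It reads $A_s$ and $A_\tau$ from the times pointed to, whenever the relevant bits are not erased. All requirements hold, except that (R4) may fail at points that are not good. Since $\Gamma$ is closed, $\omega=1$ implies $\Gamma\cap\Lambda\ne\emptyset$.

\medskip
\textbf{Converse part.} Suppose that all the intersections are nonempty. Fix $q$ and let $L\to\infty$; the symbol $o(\cdot)$ refers to this limit. For each $L$, choose a scheme with $n\ge2$ whose violations of (R1)--(R4) are so small that they are negligible in all estimates below. ``Most times'' means all but $o(n)$ times. Let $P_i$ denote probability given $\xi_i=m+1$.

Expand a real function $\phi$ of $S_1^n$ in the parities of sets $\cB$ of bits. Conditionally on any event concerning the levels, the least mean-square error with which Encoder 3 can estimate $\phi$ is
\begin{equation}\label{e_mmse}
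\sum_\cB\hat\phi(\cB)^2\Pr\{\cB\text{ contains an erased bit}\}.
\end{equation}
Every bit is erased with probability at least $\epsilon\theta^m$. By (R1) and (\ref{e_mmse}), the labels are constant up to negligible probability, and we may take them to be deterministic. Each color then occupies $n/3+o(n)$ times.

\emph{Step 1: Track $0$.} Fix a slot $s$. For each time $i$, define
\[
e=P_i(E_{s,i}=0,\ \hat A_{s,i}\ne A_{s,i}),\qquad d=\frac{P_i(E_{s,i}=1)+4e+h_2(e)}{\epsilon},
\]
where $h_2$ is the binary entropy function. By (R2), the average of $d$ over $i$ is at most $1+\epsilon$. Let $\mathcal J_t$ contain each $j\ne i$ independently with probability $t$, and put
\[
h(t)=H(A_{s,i}|y^n,x_{\mathcal J_t},\mathcal J_t),\qquad\alpha=h(0)/L\le1.
\]
Fano's inequality gives $h(1-\epsilon)\le L\epsilon d$. The function $h$ is nonnegative and nonincreasing. It is also concave, because
\[
-h'(t)=\sum_{j\ne i}I(A_{s,i};x_j|y^n,x_{\mathcal J_t\setminus j},\mathcal J_t\setminus j)
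\]
is nondecreasing when the $x_j$ are independent. Hence $h(t)\le L\min\{\alpha,d(1-t)\}$ for $t\le1-\epsilon$, and
\[
\int_0^1h(t)\,dt\le L\Bigl[\frac d2-\frac{((d-\alpha)^+)^2}{2d}+\epsilon^2d\Bigr],
\]
where $0/0$ is read as $0$.

Given $T$, the variables $x_i$ and $(A_{s,i})_s$ determine each other. Expanding $I(T;x^n|y^n)$ by the chain rule in a uniformly random order of the times therefore gives
\[
I(T;x^n|y^n)\ge\sum_{s,i}\Bigl(L-\int_0^1h\Bigr)\ge L\sum_{s,i}\Bigl[1-\frac d2+\frac{((d-\alpha)^+)^2}{2d}-\epsilon^2d\Bigr].
\]
For each of the $2|\cG|$ slots, the average of the bracket is at least $\frac12-O(\epsilon)$. Since $H(T)\le nC$ and $L\epsilon\to0$, we conclude that
\begin{equation}\label{e_budget}
I(T;y^n)\le H(T)-I(T;x^n|y^n)\le mn/3+o(n).
\end{equation}
We also conclude that each of these averages is $\frac12+O(1/L)$. So $d$ has average $1-o(1)$, and $((d-\alpha)^+)^2/d$ has average $o(1)$. By the Cauchy--Schwarz inequality, $(d-\alpha)^+$ has average $o(1)$. As $\alpha\le1$, it follows that $d=1+o(1)$ and $\alpha=1-o(1)$ at most times.

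\emph{Step 2: Pointers.} At such a time $i$, some bit of $A_{s,i}$ has entropy $1-o(1)$ given $y^n$. Write this bit as a $\pm1$-valued function $\phi$. The sets $\cB$ that avoid track $0$ carry Fourier weight $o(1)$. Under $P_i$, any other set contains an erased bit with probability at least $\epsilon$. If it involves time $i$, or two different times, the probability is at least $\epsilon+(1-\epsilon)\epsilon\theta^m$.

On the other hand, (\ref{e_mmse}) is at most $\epsilon d=\epsilon(1+o(1))$. So the sets of the last kind carry weight $o(1)$. By Lemma \ref{l_fkn}, there is a time $j=\pi_s(i)\ne i$ such that weight $1-o(1)$ lies on sets that involve only time $j$ and meet track $0$.

Given $\xi_j>0$, the error (\ref{e_mmse}) is then $1-o(1)$. It is also at most $P_i(E_{s,i}=1|\xi_j>0)+4e/\epsilon$, and $e/\epsilon=o(1)$ at most times. Since $P_i(E_{s,i}=1)\le\epsilon(1+o(1))$, we obtain for most $i$
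\begin{equation}\label{e_flag}
P_i\bigl(E_{s,i}\ne1\{\xi_{\pi_s(i)}>0\}\bigr)=o(\epsilon).
\end{equation}
At the remaining times, choose $\pi_s(i)\ne i$ arbitrarily.

By (\ref{e_flag}), two flags with different pointers disagree with probability $(2-o(1))\epsilon$. Two flags with the same pointer are both $1$ with probability $(1-o(1))\epsilon$. Thus (R4) implies that, for most $i$,
\begin{equation}\label{e_claims}
\Phi_i=\{g\in\cG:\pi_{g,+}(i)=\pi_{1,+}(i)\}.
\end{equation}

\emph{Step 3: The tests.} Fix a test $\tau$. For an active time $i$, let $N(i)$ be the set of times to which its selected slots point, and let $\psi=(-1)^{A_{\tau,i}}$. Condition $P_i$ on $\xi_j=0$ for all $j\in N(i)$. By (\ref{e_flag}) and (R3), for most $i$ Encoder 3 then errs about $\psi$ with probability $o(\epsilon)$. By (\ref{e_mmse}), $\psi$ has weight $o(1)$ on sets that involve a time outside $N(i)$.

Without this conditioning, every bit of a track below $\tau$ is erased with probability at least $\epsilon\theta^{\tau-1}$. The first part of (R3), with (\ref{e_mmse}), bounds the total weight of sets that meet those tracks by $(8\theta+o(1))n$, summed over the active times. Consequently, $A_{\tau,i}$ can be guessed from the tracks $\tau,\dots,m$ at the times $N(i)$, with error probabilities that sum to at most $(4\theta+o(1))n$. The corresponding conditional entropies sum to at most $\delta n$, where $\delta=h_2(4\theta)+o(1)$.

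Form a directed graph on the active times by joining $i$ to the active members of $N(i)$. Let $D_\tau$ be a largest set that induces an acyclic subgraph. List the times outside $D_\tau$ first, and then list $D_\tau$ so that each time follows its out-neighbors. The chain rule in this order gives
\[
I(T;y_\tau^n|y_{\tau+1}^n,\dots,y_m^n)\ge|D_\tau|-\delta n.
\]
Suppose that $N'_\tau$ active times lie in no clique, with $d=1$ for a pair test and $d=2$ for a triple test. Lemma \ref{l_graph} gives $|D_\tau|\ge n/3+N'_\tau/15-o(n)$ in both cases. Summing over $\tau$ and using (\ref{e_budget}), we find $N'_\tau=O(\delta n)$ for every test. Here and below, the implied constants depend only on $\cG$.

\emph{Step 4: A finite action.} Take a clique of a triple test whose three vertices lie in cliques of all the pair tests in which they are active. All but $O(\delta n)$ times belong to such a clique. Let $i$ be one of its vertices, of color $a$, and let $j=\pi_{g_a,+}(i)$. The pair test $(g_a,a)$ shows that $j$ has color $a$ or $a+1$, and that the pointer selected by $j$ in that test returns to $i$. If $j$ had color $a$, then $\pi_{g_{a-1},-}$ would send both $i$ and $j$ to the third vertex. This contradicts the pair test $(g_{a-1},a-1)$. So $j$ has color $a+1$, and the forward pointers run around the clique.

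Write $F_g=\pi_{g,+}$, and write $\approx$ for equality outside $O(\delta n)$ times. Cyclic shifts of a triple test are again triple tests. Hence, on times of every color,
\[
F_{g_2}F_{g_1}F_{g_0}\approx\mathrm{id}\qquad\text{whenever }g_2g_1g_0=1.
\]
In particular, each $F_g$ is nearly injective, and we may alter it at $O(\delta n)$ times to make it a permutation. Put $\rho=F_1$. Then $\rho^3\approx\mathrm{id}$. Moreover $\rho F_gF_{g^{-1}}\approx\mathrm{id}\approx F_g\rho F_{g^{-1}}$, so $\rho F_g\approx F_g\rho$.

The permutations $\sigma_g=\rho^{-1}F_g$ therefore satisfy $\sigma_1=\mathrm{id}$ and $\sigma_{g_2}\sigma_{g_1}\sigma_{g_0}\approx\mathrm{id}$. This gives $\sigma_{g^{-1}}\approx\sigma_g^{-1}$, and $\sigma_{hg}\approx\sigma_h\sigma_g$ whenever $g,h,hg\in\cG$. Let each free generator $g$ act on the times by $\sigma_g$. By induction on word length, every $g\in\cG$ then acts as $\sigma_g$ outside $O(\delta n)$ times. By (\ref{e_claims}), all but $O(\delta n)$ times are good. Hence $\omega\ge1-O(h_2(4/q))$. Letting $q\to\infty$ proves (\ref{e_equiv}). \hfill$\blacksquare$

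\section{Examples and comparison with the earlier two-way region}\label{s_example}

Let $\cR_{\rm PSS}$ be the region of \cite[Theorem 4]{PSS}, that is, Case 3 without (\ref{e_new}). (The first sum-rate term there has an extra $X_1$ in its conditioning, which we read as a misprint. The examples do not depend on this reading.) Theorem \ref{t_main} gives
\begin{equation}\label{e_sandwich}
\cR_{(1,2)}\subseteq\cR_{\rm PSS}\subseteq\cR_{(2,1,2)},
\end{equation}
where the second inclusion follows by taking $U_1$ constant. The codes of \cite[Definition 2]{PSS} have schedule $(1,2)$. So $\cR_{\rm PSS}$ is a valid outer bound for them, and it becomes achievable if Encoder 2 is given one extra opening turn.

The gap in the achievability proof of \cite{PSS} is in the last term of its union bound. That term treats $U^n$ as a fresh codeword whenever either public part is wrong. When only the public part of $M_2$ is wrong, $U^n$ is the true codeword. The following examples show that both inclusions in (\ref{e_sandwich}) can be strict.

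\emph{A ternary counterexample:} Let $X_1$ and $S_2$ be constant, and let $S_1$ be uniform on $\{0,1,2\}$. The input $X_2$ is ternary. The output equals $X_2$ if $X_2\ne S_1$. Otherwise it is uniform on the two letters different from $S_1$. Let $C_1=\log(3/2)$ and $C_2=1$.

Take $U=X_2$ uniform on the two letters different from $S_1$, and take $V$ constant. Then $I(U;S_1)=C_1$ and $I(X_2;Y|S_1)=1$, so $(0,1)\in\cR_{\rm PSS}$.

With schedule $(1,2)$, however, (\ref{e_new}) requires $R_2\le I(X_2;Y|S_1,U)$, where $X_2-U-S_1$ is a Markov chain. The right side equals $1$ only if, given $(U,S_1)$, the input is uniform on the complement of $S_1$. Then $U$ determines $S_1$, so $I(U;S_1)=\log3>C_1$. Thus $(0,1)$ lies outside the capacity region, and by Theorem \ref{t_main} the probability of correct decoding at this point decays exponentially. In particular, the order of the turns matters even when only one encoder has a state.

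\emph{An arbitrarily large factor:} Keep $X_1$ and $S_2$ constant. Let $X_2\in\{1,\dots,m\}$, and let $S_1$ be a random subset that contains each letter independently with probability $\rho$. The output is $X_2$ if $X_2\in S_1$, and an erasure otherwise. Let $C_1=1+\log(1/\rho)$ and $C_2=\log m$, and let $m\to\infty$. Taking $U=X_2$ uniform on $S_1$ (on all letters if $S_1$ is empty) shows that $\cR_{\rm PSS}$ allows $R_2=\log(\rho m)-o(1)$.

For the true region, call a letter $x$ \emph{light} for $u$ if $P(x|u)<1/\log m$. At most $\log m$ letters are not light, so (\ref{e_new}) gives
\[
R_2\le H(Y|S_1,U)\le\log3+\log\log m+\Pr\{X_2\text{ is light},\ X_2\in S_1\}\log m.
\]
For fixed $u$ and an independent copy of $S_1$, the light mass inside $S_1$ has mean at most $\rho$. By Hoeffding's lemma it is sub-Gaussian with variance proxy at most $1/(4\log m)$. Since $I(U;S_1)\le C_1$, the variational formula for divergence bounds the probability above by $\rho+o(1)$. Hence $R_2\le(\rho+o(1))\log m$. The earlier expression thus overstates the capacity by a factor of at least $1/\rho-o(1)$, and $\rho$ is arbitrary.

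\emph{A gain beyond the earlier region:} Let $S_1$ consist of two uniform bits, and let $S_2$ be an independent uniform index of one of them. The inputs are binary. The output equals $X_1$ if $X_2$ equals the indexed bit, and is a fair coin otherwise. Let $C_1=C_2=1$. If Encoder 2 announces the index and Encoder 1 replies with the bit, then $(1,0)$ is achieved without error. In $\cR_{\rm PSS}$, the rate $R_1=1$ forces $X_2$ to equal the indexed bit almost surely. Then $U$ determines both bits, and $J_1=2>C_1$. So $\cR_{\rm PSS}$ is not the capacity region of the free conference either.

\appendix

\emph{Proof of Lemma \ref{l_fkn}:} Let $\eta\to0$. The variances of the $\phi_j$ sum to $1+o(1)$, so it suffices to show that the largest tends to $1$. Suppose that it does not. Along a subsequence, the variables can then be split into two groups whose sums $F$ and $G$ both have variance bounded away from zero.

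Let $\phi_{10}$, $\phi_{01}$ and $\phi_{11}$ be the values of $\phi=\phi_{00}$ after resampling the first group, the second group, or both, using the same fresh samples. Let $F'$ and $G'$ be the resampled sums. Up to probability $o(1)$, the event $\{\phi_{10}\ne\phi_{00}\}$ coincides with $\{|F-F'|>1\}$, and its probability is $\operatorname{Var}(F)/2+o(1)$. The same holds for $\phi_{01}$ and $G$. The events concerning $F$ and $G$ are independent. So $\phi_{10}=\phi_{01}=-\phi_{00}$ with probability bounded away from zero, and in that case
\[
|\phi_{00}-\phi_{10}-\phi_{01}+\phi_{11}|\ge2.
\]
But this combination vanishes for $F+G$, so its $L^2$ norm is at most $4\eta$. This is a contradiction. \hfill$\blacksquare$

\medskip
\emph{Proof of Lemma \ref{l_graph}:} The cliques are disjoint and no edge leaves them. Choose one vertex from each clique and delete the cliques. In the remaining graph, repeatedly choose a vertex $v$ and delete the set $N[v]$ formed by $v$ and its out-neighbors. Edges between chosen vertices go only from later to earlier choices, so the chosen set is acyclic.

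If some remaining vertex has out-degree less than $d$, choose it; this deletes at most $d$ vertices. Otherwise choose $v$ so that some vertex outside $N[v]$ points into $N[v]$. The next step then deletes at most $d$ vertices. Such a $v$ exists. If it did not, then $v\to w$ would imply $v\in N[w]$, so all edges would be bidirectional. Any other out-neighbor of $v$ would then point into $N[w]$, and so would belong to $N[w]$. Thus $N[v]$ would be a clique, but none remains.

Every step that deletes $d+1$ vertices is therefore followed by one that deletes at most $d$. The $N'$ vertices outside the cliques yield at least $2N'/(2d+1)$ choices. \hfill$\blacksquare$

\end{document}
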